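\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{Qst}{Question}[section]
\theoremstyle{definition}
\newtheorem{Def}[thm]{Definition}
\newtheorem{Construction}{Construction}
\newtheorem{Example}{Example}
\newtheorem{remark}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cC}{\mathcal{C}}

\begin{document}

\title[Real critical points of the distance to the discriminant]{Enumeration of real critical points of the distance to the discriminant}
\author{Claude}
\date{Autonomous unpublished manuscript}

\thanks{\emph{2020 Mathematics Subject Classification}: Primary 14N10. Secondary 14P05, 14N07, 58K05.}
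\keywords{Real enumerative geometry, discriminant, Euclidean distance degree, tangential variety.}

\begin{abstract}
For all $n\ge2$ and $d\ge3$ we construct an open set of real forms of degree $d$ in $n$ variables for which every critical point of the Bombieri--Weyl distance to the discriminant is real. This includes the
$\frac{d}{2(d-2)^2}\left((2d-3)^n-2(d-1)^n+1\right)$
critical points on the cuspidal locus and, dually, all critical approximations by the tangential variety of the Veronese variety. It proves a conjecture and solves a problem of Kozhasov, Mourrain and Parusi\'nski. For singular points of any fixed higher multiplicity we find the leading term, as $d\to\infty$, of the largest possible number of real critical points.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

By the spectral theorem, the distance from a generic real quadratic form in $n$ variables to the singular quadratic forms has $n$ critical points, one for each eigenvalue, and all of them are real. For forms of degree $d\ge3$ the Frobenius norm is replaced by the Bombieri--Weyl norm. Raffalli \cite{Raf} showed that the squared distance from a real form $F$ to the forms with a real singular point is the minimum, over the unit sphere $S^{n-1}$, of the function
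\begin{equation}\label{eq:delta}
\delta_F(x)=(1-d)F(x)^2+\frac1d\,\nabla F(x)\cdot\nabla F(x).
\end{equation}
The critical points of $\delta_F$ come in antipodal pairs, and they are of two kinds. Those of the first kind are the eigenvectors of $F$. They correspond to smooth points of the discriminant, and over $\C$ a generic form has
\[ E_n=\frac{(d-1)^n-1}{d-2} \]
pairs of them \cite{CS,FS}. Those of the second kind correspond to points of the \emph{cuspidal locus} $\cC$, which consists of the forms with a degenerate singular point. The dual of $\cC$ is the \emph{tangential variety} $\cT$, the closure of the set of products $\ell^{d-1}m$ with $\ell,m$ linear forms. Kozhasov, Mourrain and Parusi\'nski \cite[Theorems 1.1 and 1.2]{KMP} proved that a generic form has
\[ T_n=\frac{d}{2(d-2)^2}\left((2d-3)^n-2(d-1)^n+1\right) \]
complex pairs of the second kind, and that $T_n$ is the Euclidean distance degree \cite{DHOST} of both $\cT$ and $\cC$.

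The number of real critical points varies with $F$, which leads to two questions.

\begin{Qst}\label{qst:tangential}
Can all $T_n$ critical points of the distance from a generic real form to $\cT$, or equivalently to $\cC$, be real?
\end{Qst}

\begin{Qst}\label{qst:all}
Can all $2(E_n+T_n)$ critical points of $\delta_F$ be real for a generic real form $F$?
\end{Qst}

A positive answer to the first question is conjectured in \cite[Conjecture 6.1]{KMP}, where the case $n=2$ is noted. The second question is \cite[Problem 6.2]{KMP}. We answer both in Section \ref{sec:real}.

\begin{thm}\label{thm:main}
For all $n\ge2$ and $d\ge3$ there is a non-empty open set of real forms $F$ of degree $d$ in $n$ variables with the following properties.
\begin{enumerate}
\item The function $\delta_F$ has exactly $2(E_n+T_n)$ critical points on the complex quadric $\{x\cdot x=1\}$. All of them are real and non-degenerate.
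\item The squared distance from $F$ has exactly $T_n$ complex critical points on the smooth part of $\cT$, and all of them are real. The same holds for $\cC$.
\item The form $F$ has $2E_n$ real unit eigenvectors, and each of them is a strict local minimum of $\delta_F$ on $S^{n-1}$.
\end{enumerate}
\end{thm}

The paper \cite{KMP} also considers the squared distance $\delta^k_F(x)$ from $F$ to the forms that vanish at $x$ with multiplicity greater than $k$, so that $\delta_F=\delta_F^1$. Let $R_k(n,d)$ be the largest number of antipodal pairs of non-degenerate critical points that $\delta^k_F$ can have on $S^{n-1}$.

\begin{thm}\label{thm:higher}
For $n\ge2$, $d\ge3$ and $1\le k\le d-1$,
\[ (2d-2k-1)^{n-1}\le R_k(n,d)\le\frac{(2d-1)^n-1}{2d-2}. \]
The upper bound also holds for non-degenerate complex critical points. In particular, for fixed $n$ and $k$ the real and the complex maximum are both $(2d)^{n-1}+O(d^{n-2})$.
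\end{thm}

For $k\ge2$ we do not determine $R_k(n,d)$ exactly.

The corresponding question for eigenvectors alone was raised by Abo, Seigal and Sturmfels \cite{ASS} and settled by Kozhasov \cite{Koz}. He found harmonic forms with $E_n$ real pairs of eigenvectors by induction on $n$, perturbing a form invariant under rotations about the last axis by a small multiple of a form in $n-1$ variables. To our knowledge, Questions \ref{qst:tangential} and \ref{qst:all} were open for $n\ge3$.

We keep the shape of Kozhasov's induction and take $F=Z+G$, where $Z$ is rotationally invariant and $G$ does not involve the last variable. Taking $G$ small, however, does not give enough critical points. The function $\delta_F$ is quadratic in $F$, and a small $G$ is seen through the mixed term, which is linear in $G$. This yields $O(d^{n-1})$ critical points with a constant independent of $n$, while $T_n$ is of size $(2d)^{n-1}$. We therefore squeeze the zeros of $Z$ into a thin band around the equator, and scale $Z$ so that in this band its values tend to zero while its normal derivative does not. The mixed term then disappears there, and $\delta_F$ becomes the sum of $\delta_G$ and a function of one variable. This accounts for most of the critical points. The remaining ones appear at the poles and on two small spheres around them, where the mixed term dominates. The two contributions add up exactly to the complex count.

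The paper is arranged as follows. Section \ref{sec:prelim} fixes the notation and relates the critical points of $\delta_F$ to the varieties $\cT$ and $\cC$. Section \ref{sec:choice} defines the forms that we use. Section \ref{sec:construction} is the main part, where we find their critical points near the equator and near the poles. In Section \ref{sec:count} we bound the number of complex critical points and prove the two theorems. We include a short proof of this bound, so our arguments do not depend on the Euler characteristic computation of \cite{KMP}.

\section{Notation and basic facts}\label{sec:prelim}

\subsection{The Bombieri--Weyl distance}

Fix $d\ge3$. We write $\cH_n$ for the space of real forms of degree $d$ in $n$ variables and $\cH_n^{\C}$ for its complexification. The standard scalar product $a\cdot b$ is extended bilinearly to $\C^n$, and $\ell_a$ denotes the linear form $b\mapsto a\cdot b$. A property holds for \emph{generic} $F$ if it holds on a dense Zariski open subset of $\cH_n^{\C}$.

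The \emph{Bombieri--Weyl product} is $\langle F,G\rangle=\frac1{d!}F(\partial)G$. It is $O(n)$-invariant and satisfies
\begin{equation}\label{eq:apolar}
\langle F,\ell_x^{\,d-j}\ell_{a_1}\cdots\ell_{a_j}\rangle=\frac{(d-j)!}{d!}\,\nabla^jF(x)(a_1,\dots,a_j),
\end{equation}
where $\nabla^jF(x)$ is the symmetric tensor of partial derivatives of order $j$.

For $F\in\cH_n$ and $x\in S^{n-1}$ set
\begin{equation}\label{eq:deltak}
\delta^k_F(x)=\sum_{j=0}^k c_j\,\bigl\|\nabla^jF(x)|_{x^\perp}\bigr\|^2,\qquad c_j=\frac{(d-j)!}{d!\,j!}.
\end{equation}
Here the squared norm of a tensor is the sum of the squares of its entries in an orthonormal basis. If $x$ is the first basis vector, \eqref{eq:deltak} is the squared Bombieri--Weyl norm of the part of $F$ that is divisible by $x_1^{d-k}$. By invariance, $\delta_F^k(x)$ is therefore the squared distance from $F$ to the forms of multiplicity greater than $k$ at $x$. It is an even function of $x$, and for $k=1$ Euler's identity turns \eqref{eq:deltak} into \eqref{eq:delta}.

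\begin{lemma}\label{lem:degree}
The function $\delta^k_F$ is the restriction to $S^{n-1}$ of a form of degree $2d$.
\end{lemma}

\begin{proof}
The projection onto $x^\perp$ is $I-xx^{T}$. Expanding its $j$-th tensor power expresses the $j$-th term of \eqref{eq:deltak} as a linear combination of the squared norms of the tensors obtained from $\nabla^jF(x)$ by inserting $x$ into some arguments. By Euler's identity these tensors are constant multiples of $\nabla^iF(x)$ with $i\le j$. Finally, $(x\cdot x)^i\|\nabla^iF(x)\|^2$ is a form of degree $2d$.
\end{proof}

\subsection{The two kinds of critical points}

Let $n\ge2$ and $S_{\C}=\{x\in\C^n\mid x\cdot x=1\}$. For $F\in\cH_n^{\C}$ and $x\in S_{\C}$ write
\[ g=\nabla F(x),\qquad H=\nabla^2F(x),\qquad v=g-dF(x)\,x\in x^\perp. \]
Since $Hx=(d-1)g$, the gradient of the polynomial \eqref{eq:delta} is
\begin{equation}\label{eq:grad}
\frac2d\bigl(Hg-d(d-1)F(x)\,g\bigr)=\frac2d\,Hv .
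\end{equation}
Thus $x$ is a critical point of $\delta_F$ on $S_{\C}$ if and only if $Hv\in\C x$, that is, $H(v,b)=0$ for all $b\in x^\perp$.

\begin{Def}
A critical point of $\delta_F$ is \emph{of the first kind} if $v=0$, and \emph{of the second kind} otherwise. The points of the first kind are the critical points of $F|_{S_{\C}}$, also called the \emph{unit eigenvectors} of $F$.
\end{Def}

For an irreducible cone $X\subset\cH_n^{\C}$, a \emph{critical point of the distance from $F$ to $X$} is a smooth point $Q\in X$ such that $F-Q$ is orthogonal to $T_QX$. We use two facts from \cite[Theorems 4.1 and 5.2]{DHOST}. For generic $F$, these points avoid any prescribed proper closed subset of $X$. For generic $F$, the map $Q\mapsto F-Q$ is a bijection onto the critical points of the distance from $F$ to the dual cone.

The following correspondence is from \cite{KMP}; we recall a proof.

\begin{lemma}\label{lem:corr}
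For generic $F$, the function $\delta_F$ has finitely many critical points on $S_{\C}$. The map
\[ \pm x\longmapsto Q_x=\ell_x^{\,d-1}\bigl(F(x)\ell_x+\ell_v\bigr) \]
is a bijection from the pairs of the second kind onto the critical points of the distance from $F$ to $\cT$. The map $\pm x\mapsto F-Q_x$ is a bijection onto those of the distance to $\cC$.
\end{lemma}

\begin{proof}
Let $I_1,I_2\subset\cH_n^{\C}\times S_{\C}$ be the sets of pairs $(F,x)$ with $x$ of the first and of the second kind. For fixed $x$, the vector $v\in x^\perp$ and the symmetric form $H|_{x^\perp}$ can be prescribed independently. The condition $v=0$ has codimension $n-1$. So does, for a fixed $v\ne0$, the linear condition $H(v,\cdot)|_{x^\perp}=0$. Hence $\dim I_1=\dim I_2=\dim\cH_n^{\C}$, and $I_2$ is irreducible. It follows that the fibres over a generic $F$ are finite and avoid any given proper closed subset of $I_2$.

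The map $I_2\to\cT$, $(F,x)\mapsto Q_x$, is dominant, as one sees by taking $F\in\cT$. So for generic $F$, both the forms $Q_x$ and the critical points of the distance to $\cT$ lie in any given dense open subset of $\cT$. We take an open subset of smooth points $Q=\ell_x^{d-1}\ell_m$ where $x\in S_{\C}$, $m\notin\C x$, and $T_Q\cT$ is spanned by the forms $\ell_x^{d-1}\ell_b$ and $\ell_x^{d-2}\ell_m\ell_b$ with $b\in\C^n$. As $d\ge3$, such a form $Q$ determines $\pm x$.

By \eqref{eq:apolar}, the form $K=F-Q$ is orthogonal to $T_Q\cT$ if and only if
\begin{equation}\label{eq:normal}
\nabla K(x)=0,\qquad \nabla^2K(x)\,m=0 .
\end{equation}
The first equation means that $m=F(x)x+v$, that is, $Q=Q_x$. It implies $\nabla^2K(x)x=0$. Moreover $\nabla^2K(x)$ agrees with $H$ on $x^\perp$. The second equation thus becomes $H(v,\cdot)|_{x^\perp}=0$, which proves the claim about $\cT$. Equations \eqref{eq:normal} also show that $\cC$ is the dual cone of $\cT$, and the last claim follows.
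\end{proof}

\section{Choice of the forms}\label{sec:choice}

We first record the recurrences that the construction has to match. Put $N_n=E_n+T_n$. The defining formulas give $E_1=N_1=1$, $T_1=0$, and
\begin{equation}\label{eq:recET}
E_n=(d-1)E_{n-1}+1,\qquad T_n=(2d-3)T_{n-1}+dE_{n-1}.
\end{equation}
Adding the two recurrences, we obtain
\begin{equation}\label{eq:recN}
N_n=(2d-3)N_{n-1}+2E_{n-1}+1 .
\end{equation}

\begin{Def}\label{def:full}
A form $F\in\cH_n$ is \emph{full} if the following hold.
\begin{enumerate}
\item The function $F|_{S^{n-1}}$ has at least $2E_n$ non-degenerate critical points that are also non-degenerate local minima of $\delta_F$.
\item The function $\delta_F$ has at least $2N_n$ non-degenerate critical points on $S^{n-1}$.
\end{enumerate}
We regard both points of $S^0$ as non-degenerate local minima of every function. In particular, $x_1^d\in\cH_1$ is full.
\end{Def}

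\begin{Construction}\label{con:main}
Fix a monic polynomial of degree $d$ whose roots are real, simple, and symmetric about $0$:
\[ P(s)=\sum_{0\le j\le d/2}p_js^{d-2j}=s^d-as^{d-2}+\cdots . \]
The number $a$ is half the sum of the squares of the roots, so $a>0$. Write the points of $\R^n$ as $(y,z)$ with $y\in\R^{n-1}$ and $z\in\R$, and let
\[ Z(y,z)=\sum_{0\le j\le d/2}p_j\,z^{d-2j}|y|^{2j}\in\cH_n. \]
Thus $Z(w,s)=P(s)$ whenever $|w|=1$. Given $G\in\cH_{n-1}$, an integer $1\le k\le d-1$, and $\eta>0$, define
\begin{equation}\label{eq:Feta}
F_{k,\eta}(y,z)=G(y)+\eta^k\,Z(y,z/\eta).
\end{equation}
We abbreviate $F_{1,\eta}$ to $F_\eta$.
\end{Construction}

\begin{remark}\label{rem:rolle}
By Rolle's theorem, $P^{(k)}$ and $P^{(k+1)}$ have $d-k$ and $d-k-1$ simple real roots, and no common root. Hence the function $P^{(k)}(s)^2$ has $2d-2k-1$ non-degenerate critical points on $\R$. The roots of $P^{(k)}$ are its local minima.
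\end{remark}

\section{Construction of real critical points}\label{sec:construction}

In this section we zoom in on the equator and on the poles, and let $\eta\to0$. We shall use the following consequence of the implicit function theorem several times. If a function depends smoothly on $\eta$ near $\eta=0$, then each of its non-degenerate critical points at $\eta=0$ has a locally unique continuation to small $\eta$. The continuation is non-degenerate and has the same index.

\subsection{Near the equator}

For $s\in\R$ and $w\in S^{n-2}$ put
\[ \chi_\eta(s,w)=\frac{(w,\eta s)}{\sqrt{1+\eta^2s^2}} . \]
For $\eta>0$ this is a diffeomorphism of $\R\times S^{n-2}$ onto the sphere $S^{n-1}$ with its two poles removed.

\begin{lemma}\label{lem:limit}
The function $\delta^k_{F_{k,\eta}}(\chi_\eta(s,w))$ extends smoothly to $\eta=0$, and its value there is
\begin{equation}\label{eq:limit}
\delta^k_G(w)+c_k\,P^{(k)}(s)^2 .
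\end{equation}
\end{lemma}

\begin{proof}
Let $\alpha$ be a multi-index with $|\alpha|+i\le k$. At the point $\chi_\eta(s,w)$, the derivative $\partial_y^\alpha\partial_z^i$ of the second summand of \eqref{eq:Feta} equals
\[ \eta^{k-i}\,(\partial_y^\alpha\partial_z^iZ)\left(\frac{(w,s)}{\sqrt{1+\eta^2s^2}}\right). \]
This is smooth in $(\eta,s,w)$, including at $\eta=0$. There it vanishes unless $i=k$ and $\alpha=0$, in which case it equals $P^{(k)}(s)$.

Let $e_n$ be the last basis vector. The tensors $\nabla^jF_{k,\eta}(\chi_\eta(s,w))$ with $j\le k$ thus extend smoothly to $\eta=0$, with values
\[ \nabla^jG(w)\quad(j<k),\qquad\qquad \nabla^kG(w)+P^{(k)}(s)\,e_n^{\otimes k}\quad(j=k). \]
The hyperplane $\chi_\eta(s,w)^\perp$ also depends smoothly on $(\eta,s,w)$, and at $\eta=0$ it is $w^\perp\oplus\R e_n$. Since $G$ does not involve $z$, the restriction of $\nabla^kG(w)$ to this hyperplane is orthogonal to $e_n^{\otimes k}$. Substituting into \eqref{eq:deltak} gives \eqref{eq:limit}.
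\end{proof}

\begin{prop}\label{prop:equator}
Suppose that $\delta^k_G$ has $M$ non-degenerate critical points on $S^{n-2}$. Then for small $\eta>0$ the function $\delta^k_{F_{k,\eta}}$ has $(2d-2k-1)M$ non-degenerate critical points on $S^{n-1}$, which tend to the equator as $\eta\to0$.
\end{prop}

\begin{proof}
The two summands of \eqref{eq:limit} depend on separate variables. By Remark \ref{rem:rolle}, their sum has $(2d-2k-1)M$ non-degenerate critical points on $\R\times S^{n-2}$. Continue these to small $\eta>0$ and apply $\chi_\eta$.
\end{proof}

The induction also requires us to keep track of the eigenvectors.

\begin{lemma}\label{lem:eigen}
Let $w_0$ be a non-degenerate critical point of $G|_{S^{n-2}}$ that is a non-degenerate local minimum of $\delta_G$, and let $s_0$ be a root of $P'$. For small $\eta>0$, the function $F_\eta\circ\chi_\eta$ has a non-degenerate critical point that tends to $(s_0,w_0)$. This point is a non-degenerate local minimum of $\delta_{F_\eta}\circ\chi_\eta$.
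\end{lemma}

\begin{proof}
We have $F_\eta(\chi_\eta(s,w))=(1+\eta^2s^2)^{-d/2}\bigl(G(w)+\eta P(s)\bigr)$. Write $\nabla_w$ for the gradient on $S^{n-2}$. Up to factors that do not vanish for $\eta>0$, the derivatives of this function with respect to $s$ and $w$ are
\[ (1+\eta^2s^2)P'(s)-d\eta s\bigl(G(w)+\eta P(s)\bigr)\qquad\text{and}\qquad\nabla_wG(w). \]
At $\eta=0$ these expressions become $P'(s)$ and $\nabla_wG(w)$, which vanish at $(s_0,w_0)$ with an invertible Jacobian. The implicit function theorem gives the first assertion.

The point obtained is an eigenvector of $F_\eta$, so it is a critical point of $\delta_{F_\eta}\circ\chi_\eta$. By local uniqueness it is the continuation of $(s_0,w_0)$, which is a non-degenerate local minimum of \eqref{eq:limit} with $k=1$.
\end{proof}

\subsection{Near the poles}

In this subsection $k=1$. Multiplying a form by a non-zero constant does not change any of the critical points in question, so we work with $K=\eta^{d-1}F_\eta$. For $Y\in\R^{n-1}$ put
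\[ \pi_\eta(Y)=\frac{(\eta Y,1)}{\sqrt{1+\eta^2|Y|^2}} . \]

\begin{lemma}\label{lem:polar}
There are functions $\psi(\eta,\rho)$ and $\Theta(\eta,Y)$, smooth near $\eta=0$, such that
\begin{equation}\label{eq:polar}
\eta^{-4}\bigl(\delta_K(\pi_\eta(Y))-1\bigr)=\psi(\eta,|Y|^2)+\eta^{2d-5}\,\Theta(\eta,Y)
\end{equation}
and
\[ \psi(0,\rho)=2a\rho-\binom d2\rho^2,\qquad\Theta(0,Y)=2(1-d)\,G(Y). \]
\end{lemma}

\begin{proof}
Put $u=\eta Y$ and $f(u)=K(u,1)$. Then $f=\varphi+\gamma$, where
\[ \varphi(u)=\sum_jp_j\eta^{2j}|u|^{2j},\qquad\gamma(u)=\eta^{d-1}G(u). \]
Euler's identity gives $\nabla K(u,1)=(\nabla f,\ df-u\cdot\nabla f)$, where $df$ means $d$ times $f$. So \eqref{eq:delta} reads
\begin{equation}\label{eq:chart}
\delta_K(\pi_\eta(Y))=(1+|u|^2)^{-d}\left[(1-d)f^2+\frac{1+|u|^2}{d}\Bigl(|\nabla f|^2+(df-u\cdot\nabla f)^2\Bigr)\right].
\end{equation}
Let $A$ be the right-hand side of \eqref{eq:chart} with $\varphi$ in place of $f$, and let $B=\delta_K(\pi_\eta(Y))-A$. Note that $A$ depends only on $\eta$ and $\rho=|Y|^2$.

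In what follows, $O(\eta^m)$ stands for $\eta^m$ times a smooth function. The gradients of $\varphi$ and $\gamma$ are taken with respect to $u$. We have
\[ \varphi=1-a\eta^4\rho+O(\eta^8),\qquad\nabla\varphi=O(\eta^3),\qquad d\varphi-u\cdot\nabla\varphi=d-(d-2)a\eta^4\rho+O(\eta^8). \]
The square bracket in $A$ is therefore
\[ (1-d)(1-2a\eta^4\rho)+(1+\eta^2\rho)\bigl(d-2(d-2)a\eta^4\rho\bigr)+O(\eta^6)=1+d\eta^2\rho+2a\eta^4\rho+O(\eta^6). \]
Multiplying by $(1+\eta^2\rho)^{-d}=1-d\eta^2\rho+\binom{d+1}2\eta^4\rho^2+O(\eta^6)$, we get
\[ A=1+\eta^4\left(2a\rho-\binom d2\rho^2\right)+O(\eta^6). \]

Since $\gamma$ is homogeneous of degree $d$, we have $d\gamma-u\cdot\nabla\gamma=0$. Hence
\[ B=(1+|u|^2)^{-d}\left[(1-d)(2\varphi\gamma+\gamma^2)+\frac{1+|u|^2}{d}\bigl(2\nabla\varphi\cdot\nabla\gamma+|\nabla\gamma|^2\bigr)\right]. \]
Here $\gamma=\eta^{2d-1}G(Y)$ and $\nabla\gamma=O(\eta^{2d-2})$. Because $d\ge3$, each of the terms $\gamma^2$, $\nabla\varphi\cdot\nabla\gamma$ and $|\nabla\gamma|^2$ is $O(\eta^{2d+1})$. Therefore
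\[ B=\eta^{2d-1}\bigl(2(1-d)G(Y)+O(\eta^2)\bigr). \]
It remains to set $\psi=\eta^{-4}(A-1)$ and $\Theta=\eta^{1-2d}B$.
\end{proof}

\begin{prop}\label{prop:poles}
Suppose that $G|_{S^{n-2}}$ has $M$ non-degenerate critical points. For small $\eta>0$ the following hold.
\begin{enumerate}
\item Each pole is a non-degenerate critical point of $F_\eta|_{S^{n-1}}$ and a non-degenerate local minimum of $\delta_{F_\eta}$.
\item For each pole, $\delta_{F_\eta}$ has $M$ further non-degenerate critical points, which tend to this pole as $\eta\to0$.
\end{enumerate}
\end{prop}

\begin{proof}
By the antipodal symmetry it suffices to treat the pole $(0,1)$.

(1) In the coordinate $u$, the restriction of $K$ to the sphere is
\[ (1+|u|^2)^{-d/2}f(u)=1-\left(\tfrac d2+a\eta^2\right)|u|^2+O(|u|^3). \]
So the pole is a non-degenerate critical point of $K|_{S^{n-1}}$. In particular, it is a critical point of $\delta_K$ for every $\eta>0$.

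Let $\Psi(\eta,Y)$ be the right-hand side of \eqref{eq:polar}. Since $2d-5\ge1$, we have
\[ \Psi(0,Y)=2a|Y|^2-\binom d2|Y|^4. \]
As $a>0$, the Hessian of $\Psi(\eta,\cdot)$ at $Y=0$ is positive definite for small $\eta$.

(2) Write $Y=Rw$ with $R>0$ and $w\in S^{n-2}$. For $\eta>0$ we may divide $\nabla_w\Psi$ by $\eta^{2d-5}$. The critical points of $\Psi(\eta,\cdot)$ away from $Y=0$ are then the solutions of
\begin{equation}\label{eq:ridge}
\partial_R\Psi(\eta,Rw)=0,\qquad\nabla_w\Theta(\eta,Rw)=0 ,
\end{equation}
and a solution at which this system has an invertible Jacobian is a non-degenerate critical point. The system is smooth at $\eta=0$, where it becomes
\[ 4R\left(a-\binom d2R^2\right)=0,\qquad2(1-d)R^d\,\nabla_wG(w)=0 . \]
Let $R_0=\sqrt{a/\binom d2}$, and let $w_0$ be a non-degenerate critical point of $G|_{S^{n-2}}$. Then $(R_0,w_0)$ is a solution. The Jacobian there is block diagonal. One block is $-8a$, and the other is $2(1-d)R_0^d$ times the Hessian of $G|_{S^{n-2}}$ at $w_0$. Both are invertible, so these $M$ solutions continue to distinct solutions of \eqref{eq:ridge} for small $\eta$. Their images under $\pi_\eta$ are the required points.
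\end{proof}

\section{Count of critical points}\label{sec:count}

We first work over $\C$ and bound the number of isolated critical points. We then add up the real critical points found in Section \ref{sec:construction}.

\subsection{The complex count}

Let $h_j(a_1,\dots,a_p)$ be the coefficient of $t^j$ in $\prod_i(1-a_it)^{-1}$. The following lemma is standard.

\begin{lemma}\label{lem:porteous}
Let $2\le p\le n+1$. Consider an $n\times p$ matrix of forms on $\PP^{n-1}$ whose $i$-th column has degree $a_i>0$, and let $D$ be the locus where its rank is less than $p$. Every irreducible component of $D$ has dimension at least $p-2$. The degrees of the components of dimension $p-2$ add up to at most $h_{n-p+1}(a_1,\dots,a_p)$.
\end{lemma}

\begin{proof}
The matrices of rank less than $p$ form an irreducible variety of codimension $n-p+1$, which gives the first claim. Now restrict the matrix to a general linear subspace of dimension $n-p+1$. A component of dimension $p-2$ and degree $e$ gives $e$ isolated points of rank less than $p$, and different components give different points. Each of these points is an isolated intersection of complex varieties of complementary dimensions, so it survives a small perturbation of the entries. For general entries the number of such points is $h_{n-p+1}(a_1,\dots,a_p)$, by the Thom--Porteous formula \cite[Theorem 14.4]{Ful}.
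\end{proof}

\begin{prop}\label{prop:complex}
For any $F\in\cH_n^{\C}$, the function $\delta_F$ has at most $E_n$ pairs of isolated critical points of the first kind on $S_{\C}$, and at most $T_n$ such pairs of the second kind.
\end{prop}

\begin{proof}
By \eqref{eq:recET}, we have $E_n=h_{n-1}(1,d-1)$ and $T_n=d\,h_{n-2}(1,d-1,2d-3)$. We view antipodal pairs as points of $\PP^{n-1}$. The first claim follows from Lemma \ref{lem:porteous} applied to the matrix with columns $x,g$.

For the second claim, let $D$ be the locus where $x$, $g$ and $Hg$ are linearly dependent. These columns have degrees $1$, $d-1$ and $2d-3$. On the open subset $D^\circ\subset D$ where $x$ and $g$ are independent, we can write uniquely $Hg=\alpha g+\beta x$, with $\alpha$ homogeneous of degree $d-2$. By \eqref{eq:grad}, the pairs of the second kind are the zeros of
\[ \sigma=(x\cdot x)\,\alpha-d(d-1)F \]
on $D^\circ\cap\{x\cdot x\ne0\}$. All components of $D$ have dimension at least one. So an isolated zero of $\sigma$ lies on a one-dimensional component $\Gamma$ of $D$ on which $\sigma$ does not vanish identically.

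Since $Hx=(d-1)g$, the plane spanned by $x$ and $g$ is invariant under $H$, and $\alpha$ is the trace of $H$ on this plane. Thus $\alpha$ is a sum of two eigenvalues of $H$. In particular, $|\alpha|$ is bounded by a constant times the $(d-2)$-th power of the Hermitian norm of $x$. Hence $\sigma$ extends to a holomorphic section of the pull-back of $\mathcal O(d)$ to the normalization of $\Gamma$, and it has at most $d\deg\Gamma$ zeros there. Summing over $\Gamma$ and using Lemma \ref{lem:porteous} gives the bound $T_n$.
\end{proof}

\subsection{Enumeration of real critical points}\label{sec:real}

\begin{prop}\label{prop:induction}
If $G\in\cH_{n-1}$ is full, then $F_\eta\in\cH_n$ is full for all small $\eta>0$.
\end{prop}

\begin{proof}
Lemma \ref{lem:eigen} provides $2(d-1)E_{n-1}$ points near the equator as required in Definition \ref{def:full}(1), and Proposition \ref{prop:poles}(1) adds the two poles. By \eqref{eq:recET} this makes $2E_n$ points.

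For Definition \ref{def:full}(2), Proposition \ref{prop:equator} provides $2(2d-3)N_{n-1}$ non-degenerate critical points of $\delta_{F_\eta}$ near the equator. Proposition \ref{prop:poles} provides $2E_{n-1}+1$ near each pole, counting the pole itself. For small $\eta$ these three sets are disjoint. By \eqref{eq:recN} they contain $2N_n$ points in total.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Starting from $x_1^d$ and applying Proposition \ref{prop:induction} repeatedly, we obtain a full form in $\cH_n$. Fullness is an open condition. Indeed, non-degenerate critical points persist together with their indices, and the continuation of an eigenvector is again a critical point of $\delta_F$. A non-empty open subset of $\cH_n$ is Zariski dense in $\cH_n^{\C}$. So there is a non-empty open set of full forms $F$ that are generic in the sense of Lemma \ref{lem:corr}.

For such $F$, the function $\delta_F$ has finitely many complex critical points. By Proposition \ref{prop:complex}, at most $2E_n$ are of the first kind and at most $2T_n$ are of the second kind. Since $F$ is full, at least $2(E_n+T_n)$ of them are real and non-degenerate. Hence both bounds are attained, and every critical point is real and non-degenerate. This proves (1), and (3) follows from Definition \ref{def:full}(1). Finally, $Q_x$ is real whenever $F$ and $x$ are real, so Lemma \ref{lem:corr} gives (2).
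\end{proof}

The first values of the two counts are listed in Table \ref{tab:values}.

\begin{table}[h]
\begin{tabular}{|c||c|c|c|c|c|}
\hline
 & $n=2$ & $n=3$ & $n=4$ & $n=5$ & $n=6$\\ \hline\hline
$d=3$ & $(3,3)$ & $(7,18)$ & $(15,75)$ & $(31,270)$ & $(63,903)$\\ \hline
$d=4$ & $(4,4)$ & $(13,36)$ & $(40,232)$ & $(121,1320)$ & $(364,7084)$\\ \hline
$d=5$ & $(5,5)$ & $(21,60)$ & $(85,525)$ & $(341,4100)$ & $(1365,30405)$\\ \hline
\end{tabular}
\medskip
\caption{The numbers $(E_n,T_n)$ of real pairs of the first and of the second kind for the forms of Theorem \ref{thm:main}.}\label{tab:values}
\end{table}

\begin{Example}
Take $d=3$ and $P(s)=s^3-3s$, and put $M_j=\eta^{-2}$ at the step that introduces $x_j$. The construction shows that the cubic
\[ x_1^3+\sum_{j=2}^n\Bigl(M_jx_j^3-3x_j\,(x_1^2+\dots+x_{j-1}^2)\Bigr) \]
is full, provided each $M_j$ is large enough in terms of the preceding ones.

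For $n=2$ this can be seen directly. The critical points of the first and of the second kind of $y^3+Mz^3-3y^2z$ are given by
\[ y\bigl((M+2)z^2-yz-y^2\bigr)=0\qquad\text{and}\qquad z\bigl((M+2)y^2+yz-z^2\bigr)=0 . \]
For large $M$ each equation has three real solutions in $\PP^1$. As $M\to\infty$, three of these six points approach the equator $z=0$, and the other three approach the pole $y=0$, in agreement with \eqref{eq:recN}.
\end{Example}

\subsection{Singular points of higher multiplicity}

\begin{proof}[Proof of Theorem \ref{thm:higher}]
The sphere $S^0$ carries two non-degenerate critical points. Applying Proposition \ref{prop:equator} $n-1$ times, we obtain a form $F\in\cH_n$ for which $\delta^k_F$ has at least $2(2d-2k-1)^{n-1}$ non-degenerate critical points on $S^{n-1}$. This is the lower bound.

By Lemma \ref{lem:degree}, $\delta_F^k$ is the restriction of a form $\Phi$ of degree $2d$, which also extends it to $S_{\C}$. A pair of non-degenerate complex critical points is an isolated point of the locus in $\PP^{n-1}$ where $x$ and $\nabla\Phi(x)$ are linearly dependent. By Lemma \ref{lem:porteous}, the number of such points is at most
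\[ h_{n-1}(1,2d-1)=\frac{(2d-1)^n-1}{2d-2}. \qedhere \]
\end{proof}

\begin{remark}
The proof of Theorem \ref{thm:higher} uses only the band around the equator. The exact count for $k=1$ relies on the polar contribution $2E_{n-1}+1$ being precisely the rest of the recurrence \eqref{eq:recN}. We do not know whether all critical points of $\delta_F^k$ can be real when $2\le k\le d-1$ and $n\ge3$.
\end{remark}

\end{document}
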